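\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathrsfs}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\CSP}{CSP}
\newcommand{\C}{\mathscr C}
\newcommand{\E}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\M}{\mathscr M}
\newcommand{\N}{\mathscr N}
\newcommand{\Op}{\mathscr O}
\newcommand{\ol}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Canonization and the topology of clones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed function clone has automatic homeomorphicity if each of its isomorphisms onto a closed function clone on a countable set is a homeomorphism. We prove this property for the polymorphism clone and the endomorphism monoid of every structure interpretable in a finitely homogeneous structure with an $\omega$-categorical Ramsey expansion. No reconstruction property of the automorphism group is assumed. The Ramsey hypothesis turns out to be necessary as well as sufficient. More generally, we show that the conclusion holds for all structures interpretable in a given $\omega$-categorical structure if and only if the latter satisfies a finite canonization theorem. We also obtain a homogeneous structure in a finite relational language whose abstract polymorphism clone does not determine its topology.
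\end{abstract}

\maketitle

\section{Introduction}

A \emph{polymorphism} of a relational structure $\Gamma$ is a homomorphism from a finite power of $\Gamma$ to $\Gamma$. The polymorphisms include the projections and can be composed, so they form a \emph{function clone} $\Pol(\Gamma)$. Its unary part is the endomorphism monoid $\End(\Gamma)$, whose invertible elements form the automorphism group $\Aut(\Gamma)$. Each of these objects can be viewed abstractly, remembering only the equations it satisfies, or together with the topology of pointwise convergence. For $\omega$-categorical $\Gamma$, the model-theoretic information lies in the topological clone~\cite{BP15}, whereas equational methods see only the abstract clone. One would like to know when nothing is lost in passing from the first to the second.

Bodirsky, Pinsker, and Pongr\'acz~\cite{BPP} began the study of this problem for clones. They proved that the polymorphism clone of the random graph has \emph{automatic homeomorphicity}: each of its isomorphisms onto a closed function clone on a countable set is a homeomorphism. They also found an $\omega$-categorical structure in an infinite language for which this fails. Further positive examples have been added since, mostly by amalgamation arguments adapted to the clone at hand. Call a structure \emph{finitely homogeneous} if it is homogeneous in a finite relational language. Two questions suggest themselves:
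\begin{itemize}
\item (Finite languages) Does automatic homeomorphicity hold for the polymorphism clones of all finitely homogeneous structures and their reducts?
\item (The dividing line) For which $\omega$-categorical $\Delta$ does it hold for all structures interpretable in $\Delta$?
\end{itemize}

We answer both. The answer to the first is positive for structures with an $\omega$-categorical Ramsey expansion, and negative in general. The answer to the second is a combinatorial condition in the spirit of the canonical Ramsey theorem. For finitely homogeneous $\Delta$, this condition says exactly that an $\omega$-categorical Ramsey expansion exists. Precise statements are in Section~\ref{sect:results}.

\section{Three Consequences}

In this section $\Gamma$ is interpretable in a finitely homogeneous structure with an $\omega$-categorical Ramsey expansion. For instance, $\Gamma$ may be any first-order reduct of $(\mathbb Q;<)$, of the random poset, of a homogeneous graph or digraph, or of the limit of a free amalgamation class in a finite relational language; see the survey~\cite{HK}.

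\subsection{Recovering a structure from its abstract clone}
Two $\omega$-categorical structures are primitive positive bi-interpretable if and only if their polymorphism clones are topologically isomorphic~\cite{BP15}. By Theorem~\ref{thm:main}, an $\omega$-categorical structure $\Gamma'$ is therefore primitive positive bi-interpretable with $\Gamma$ as soon as $\Pol(\Gamma')$ and $\Pol(\Gamma)$ are isomorphic as abstract clones.

\subsection{Constraint satisfaction}
If such $\Gamma$ and $\Gamma'$ have finite signatures, it follows that $\CSP(\Gamma)$ and $\CSP(\Gamma')$ are polynomial-time equivalent. Thus the complexity of $\CSP(\Gamma)$ depends only on the equations satisfied by the polymorphisms, as it does for finite templates.

\subsection{Varieties and pseudovarieties}
Let $\mathfrak A$ be the algebra whose operations are the polymorphisms of $\Gamma$. Let $\mathfrak B$ be a finite algebra in the variety generated by $\mathfrak A$ whose unary term operations are injective; for example, $\mathfrak B$ may be idempotent. By Theorem~\ref{thm:cont}, the natural homomorphism between the term clones is uniformly continuous. Hence $\mathfrak B$ lies in the pseudovariety generated by $\mathfrak A$, by~\cite{BP15}.

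\section{Notions, Earlier Work, and Results}

\subsection{Reconstruction notions}
All domains are countable, but signatures may be infinite. We write $\Op_Y$ for the clone of all finitary operations on $Y$, and $\C^{(k)}$ for the $k$-ary part of a clone $\C$. Sets of functions carry the topology of pointwise convergence, in which composition is jointly continuous. The closed clones are the polymorphism clones, and the closed transformation monoids are the endomorphism monoids. A \emph{clone homomorphism} preserves arities, projections, and composition.

A closed clone has \emph{automatic homeomorphicity} if every isomorphism from it onto a closed clone on a countable set is a homeomorphism. It has \emph{reconstruction} if it is topologically isomorphic to every such closed clone to which it is isomorphic. The same terms apply to closed monoids.

\subsection{Sorts}
Throughout, $\Delta$ is an $\omega$-categorical structure with infinite domain $D$, and $G=\Aut(\Delta)$. For $K\leq G$ we write $\ol K$ for the closure of $K$ in $D^D$, and $K_A$ for the pointwise stabilizer of a finite set $A\subseteq D$.

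A \emph{sort} is a non-empty set $S$ with an action of $G$ that has finitely many orbits, such that each $s\in S$ is fixed by $G_A$ for some finite $A$, called a \emph{support} of $s$. Equivalently, $S$ is an equivariant image of a non-empty invariant subset of some $D^m$. Finite products and finite disjoint unions of sorts are sorts, and so are non-empty finite sets with the trivial action. An oligomorphic subgroup of $G$ has finitely many orbits on each sort.

The action of $G$ on a sort extends to a continuous action of $\ol G$ by injections: $\alpha s=gs$ for any $g\in G$ that agrees with $\alpha$ on a support of $s$. We use the same letter for an element of $\ol G$ and for the maps it induces.

A structure is first-order interpretable in $\Delta$ if and only if its domain can be made a sort on which $G$ acts by automorphisms~\cite{AZ}. So the polymorphism clones of these structures are precisely the closed clones on sorts which \emph{contain $G$}, that is, which contain the permutations induced by $G$. Such clones contain $\ol G$ as well. The same holds for monoids.

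\subsection{Canonization}
For functions $f,h$ from a countable set into a sort, we write $f\equiv h$, and say that they have the same \emph{type}, if $h\in\ol{\{\alpha f\mid\alpha\in G\}}$. This is an equivalence relation.

\begin{definition}
Let $S,T$ be sorts and $K\leq G$. A function $f\colon S\to T$ \emph{$K$-interpolates} every function in $\ol{\{\alpha f\beta\mid \alpha\in G,\ \beta\in K\}}$. It is \emph{$K$-canonical} if $f\beta\equiv f$ for all $\beta\in K$. A \emph{$K$-basis} for $(S,T)$ is a set of functions such that every $f\colon S\to T$ $K$-interpolates one of them.

We say that $\Delta$ has the \emph{finite canonization property} if every pair of sorts has a finite $G$-basis.
\end{definition}

For $\Delta=(\mathbb Q;<)$, this property is a qualitative version of the Erd\H{o}s--Rado canonical Ramsey theorem.

A \emph{Ramsey subgroup} of $G$ is a closed, oligomorphic, extremely amenable subgroup. By~\cite{KPT}, these are the automorphism groups of the $\omega$-categorical Ramsey expansions of $\Delta$. A Ramsey subgroup $H$ is a \emph{witness} if every pair of sorts has a finite $H$-basis. Clearly, a witness yields the finite canonization property.

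An orbit $S\subseteq D^m$ of $G$ has \emph{infinite Ramsey degree} if for every $k$ there is a coloring $x$ of $S$ with finitely many colors such that every coloring in $\ol{\{x\beta\mid\beta\in G\}}$ takes at least $k$ values. This is equivalent to the usual finitary definition by compactness. We use the following results.

\begin{itemize}
\item[(R1)] If $H$ is a Ramsey subgroup and $A\subseteq D$ is finite, then $H_A$ is a Ramsey subgroup~\cite{BPT}.
\item[(R2)] Let an extremely amenable group $K$ act continuously on a countable set $X$, and let $L$ act oligomorphically on a countable set $Z$. For every $f\colon X\to Z$, the set $\ol{\{\alpha f\beta\mid\alpha\in L,\ \beta\in K\}}$ contains a function $h$ such that $h\beta\in\ol{\{\alpha h\mid\alpha\in L\}}$ for all $\beta\in K$~\cite{BPT,BP21}.
\item[(R3)] If no orbit has infinite Ramsey degree, then $G$ has a Ramsey subgroup $H$ with the \emph{expansion property}: for every finite tuple $a$ over $D$ there is a finite $Q\subseteq D$ such that for every $\beta\in G$, some tuple in $Ha$ has all its entries in $\beta Q$ (\cite[Theorem~8.14]{Zuc}; see also~\cite{NVT}).
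\item[(R4)] There is a finitely homogeneous structure with an orbit of infinite Ramsey degree~\cite[Theorem~1]{BHK}.
\end{itemize}
The recent result (R4) is needed only for Theorem~\ref{thm:neg}.

\subsection{The situation so far}
Besides the polymorphism clone of the random graph, the paper~\cite{BPP} treats several of its subclones, the Horn clone, and the closed clones containing all unary functions. Its method of \emph{gates} was extended by Pech and Pech~\cite{PP16,PP18} to homogeneous structures with suitable amalgamation properties. Clones and monoids over the rationals are treated in~\cite{Bar,BTV,TV}, and uniqueness of Polish topologies in~\cite{EJMMMP,EJMPP}. Marimon and Pinsker~\cite{MP} survey the area. They also prove that automatic homeomorphicity passes from the automorphism group of a countable saturated structure to its monoid of elementary embeddings.

The idea that non-surjective elementary embeddings can replace the small index property is due to Lascar~\cite{Las89}. He used it for isomorphisms between monoids of elementary embeddings of $G$-finite structures; see also~\cite{PPsat}.

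The closest predecessor of our positive results is a recent theorem of Karl and Pinsker~\cite{KP}: if a closed clone contains the automorphism group of a finitely homogeneous Ramsey structure, then its homomorphisms \emph{to the clone of projections} are uniformly continuous. Lemmas~\ref{lem:amalg}(d) and~\ref{lem:local} below are versions of their argument with \emph{cognate} operations. In their setting all unary operations are sent to the identity, and the target is finite. To handle arbitrary targets we need three further steps: finite supports (Proposition~\ref{prop:support}), an open mapping theorem (Proposition~\ref{prop:open}), and a quotient on which embeddings act injectively (Lemma~\ref{lem:quotient}).

On the negative side, an oligomorphic clone without reconstruction was found in~\cite{BEKP}. It comes from a group-theoretic construction that depends on the axiom of choice. Finitely homogeneous structures without the small index property have been announced in~\cite{CFKP}; we do not use them.

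\subsection{Results}\label{sect:results}

\subsubsection{Positive results}

\begin{theorem}\label{thm:main}
Let $\Delta$ be finitely homogeneous with an $\omega$-categorical Ramsey expansion, and let $\Gamma$ be first-order interpretable in $\Delta$. Then $\Pol(\Gamma)$ and $\End(\Gamma)$ have automatic homeomorphicity.
\end{theorem}

In particular, the theorem applies to \emph{every} closed clone and \emph{every} closed monoid containing $\Aut(\Delta)$. Along the way we show that a homomorphism from such a clone into $\Op_Y$ is continuous if and only if it sends the elements of $\ol G$ to injections (Theorem~\ref{thm:cont}). This contains the theorem of Karl and Pinsker. The next result gives the exact range of validity of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:char}
For an $\omega$-categorical structure $\Delta$, the following are equivalent.
\begin{enumerate}
\item $\Delta$ has the finite canonization property.
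\item $\Pol(\Gamma)$ has automatic homeomorphicity for every $\Gamma$ interpretable in $\Delta$.
\item $\Pol(\Gamma)$ has reconstruction for every $\Gamma$ interpretable in $\Delta$.
\item All automorphisms of $\Pol(\Gamma)$ are continuous, for every $\Gamma$ interpretable in $\Delta$.
\end{enumerate}
In each of (2)--(4) one may equivalently replace $\Pol$ by $\End$. These conditions imply that $\Delta$ has an $\omega$-categorical Ramsey expansion, and for finitely homogeneous $\Delta$ the converse holds.
\end{theorem}

\subsubsection{Negative results}

\begin{theorem}\label{thm:neg}\leavevmode
\begin{enumerate}
\item[(a)] There are two first-order reducts of one finitely homogeneous structure whose polymorphism clones are isomorphic but not topologically isomorphic. The same holds for their endomorphism monoids.
\item[(b)] There is a finitely homogeneous structure $\Gamma$ such that both $\Pol(\Gamma)$ and $\End(\Gamma)$ have a discontinuous automorphism, and neither has reconstruction.
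\end{enumerate}
\end{theorem}

The reducts in (a) are allowed to have infinite signatures. Example~\ref{ex:vector} shows that finite homogeneity cannot be omitted from Theorem~\ref{thm:main} either.

\section{Topological Monoids}

\subsection{Compactness and amalgamation}
The first lemma is a standard consequence of oligomorphicity; cf.~\cite{BP15,BP21}.

\begin{lemma}\label{lem:compact}
Let $K\leq G$ be oligomorphic. For each $i$ in a countable set, let $(f_{i,n})_{n\in\omega}$ be a sequence of functions from a countable set $X_i$ into a sort $T_i$. Then there are $\gamma_n\in K$ and an infinite $J\subseteq\omega$ such that $(\gamma_nf_{i,n})_{n\in J}$ converges for every $i$.
\end{lemma}
\begin{proof}
Enumerating the pairs $(i,x)$ with $x\in X_i$, we view the data as a sequence of points $(t_n^0,t_n^1,\dots)$ in a countable product of sorts. By a diagonal argument, we may pass to a subsequence such that the $K$-orbit $O_j$ of $(t^0_n,\dots,t^j_n)$ is the same for all $n\geq j$. Since $O_{j+1}$ projects onto $O_j$, there is a point $(t^0,t^1,\dots)$ with $(t^0,\dots,t^j)\in O_j$ for all $j$. Choose $\gamma_n\in K$ sending $(t_n^0,\dots,t_n^n)$ to $(t^0,\dots,t^n)$.
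\end{proof}

\begin{lemma}\label{lem:amalg}\leavevmode
\begin{enumerate}
\item[(a)] If $f\equiv f'$, then $\alpha f=\alpha'f'$ for some $\alpha,\alpha'\in\ol G$.
\item[(b)] For $\alpha_0,\alpha_1,\ldots\in\ol G$ there are $\alpha,\alpha_0',\alpha_1',\ldots\in\ol G$ with $\alpha_i'\alpha_i=\alpha$ for all $i$.
\item[(c)] Let $\C$ be a closed clone or monoid on a sort which contains $G$. For all $f\in\C^{(k)}$ and $\beta\in\ol G$ there are $f'\in\C^{(k)}$ and $\alpha\in\ol G$ with $\alpha f=f'(\beta,\dots,\beta)$.
\item[(d)] Let $K\leq G$ be oligomorphic, and let $f_n\colon S\to T$ be functions between sorts. Suppose that $\alpha_nf_n\beta_n\to u$ and $\alpha_n'f_n\beta_n'\to u'$, where $\alpha_n,\alpha_n'\in G$ and $\beta_n,\beta_n'\in K$. Then there are $\gamma_n\in G$ and $\delta_n\in K$ such that a subsequence of $(\gamma_nf_n\delta_n)$ converges to a function $F$ with
\[
F\beta=\alpha u\quad\text{and}\quad F\beta'=\alpha'u'
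\]
for some $\alpha,\alpha'\in\ol G$ and $\beta,\beta'\in\ol K$.
\end{enumerate}
\end{lemma}
\begin{proof}
All limits below are taken along subsequences provided by Lemma~\ref{lem:compact}. Part (a) is from~\cite{BP21}.

(a) Let $g_nf\to f'$ with $g_n\in G$. Choose $\gamma_n\in G$ such that $\gamma_ng_n\to\alpha$ and $\gamma_n\to\alpha'$. Then $\alpha f=\lim\gamma_ng_nf=\alpha'f'$.

(b) Let $g_{i,n}\to\alpha_i$ with $g_{i,n}\in G$. Choose $\gamma_n\in G$ such that $\gamma_n\to\alpha$ and $\gamma_ng_{i,n}^{-1}\to\alpha_i'$ for all $i$. Then $\alpha_i'\alpha_i=\lim\gamma_ng_{i,n}^{-1}g_{i,n}=\alpha$.

(c) Let $g_n\to\beta$ with $g_n\in G$. Choose $\gamma_n\in G$ such that $\gamma_ng_n\to\alpha$ and $\gamma_ng_nf(g_n^{-1},\dots,g_n^{-1})\to f'$. Then $f'\in\C$, and $f'(\beta,\dots,\beta)=\lim\gamma_ng_nf=\alpha f$.

(d) First choose $\delta_n\in K$ such that $\delta_n^{-1}\beta_n\to\beta$ and $\delta_n^{-1}\beta_n'\to\beta'$. Then choose $\gamma_n\in G$ such that $\gamma_nf_n\delta_n\to F$, $\gamma_n\alpha_n^{-1}\to\alpha$, and $\gamma_n(\alpha_n')^{-1}\to\alpha'$. Now
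\[
F\beta=\lim\gamma_nf_n\beta_n=\lim(\gamma_n\alpha_n^{-1})(\alpha_nf_n\beta_n)=\alpha u,
\]
and likewise $F\beta'=\alpha'u'$.
\end{proof}

\subsection{Negative results: clusters}
Let $S,T$ be sorts. Call $\F\subseteq T^S$ \emph{invariant} if it is non-empty, closed, and stable under $f\mapsto\alpha f\beta$ for all $\alpha,\beta\in G$. We write $\gen f$ for the set of functions that $f$ $G$-interpolates; this is the smallest invariant set containing $f$. An invariant set is \emph{minimal} if it has no proper invariant subset. A minimal set is contained in every invariant set that it meets.

Invariant sets $\F_n$ \emph{converge} to an invariant set $\F_\omega$ if for every finite $S_0\subseteq S$, the sets $\F_n$ and $\F_\omega$ have the same restrictions to $S_0$ for all large $n$. In that case, each member of $\F_\omega$ is a limit of functions $u_n\in\F_n$, and any limit of a subsequence of such functions lies in $\F_\omega$. Since $T^{S_0}$ has only finitely many $G$-invariant subsets, every sequence of invariant sets has a convergent subsequence.

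\begin{definition}
A \emph{cluster} is a family $(\F_n)_{n\leq\omega}$ of pairwise disjoint invariant subsets of some $T^S$ such that the $\F_n$ converge to $\F_\omega$, and each $\F_n$ with $n<\omega$ is of the form $\gen{f_n}$.
\end{definition}

A $G$-basis meets every invariant set. Hence a cluster rules out the finite canonization property.

\begin{lemma}\label{lem:degree}
If the orbit $S$ has infinite Ramsey degree, then there is a cluster in $\{0,1\}^S$, where $G$ acts trivially on $\{0,1\}$.
\end{lemma}
\begin{proof}
For each $k$, take a coloring $x_k\colon S\to C_k$ as in the definition of infinite Ramsey degree. The orbit closure of $(x_k)_{k}$ in the compact $G$-space $\prod_kC_k^S$ contains a minimal subflow. Replace $(x_k)_k$ by a point of this subflow; then $x_k$ still takes at least $k$ values. So the Boolean algebra generated by all color classes is infinite, and contains a chain $z_0\subsetneq z_1\subsetneq\cdots$. We identify subsets of $S$ with elements of $\{0,1\}^S$, and put $\F_n=\gen{z_n}$. Passing to a subsequence, we may assume that the $\F_n$ converge to some $\F_\omega$.

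Let $n<m<\omega$. The pair $(z_n,z_m)$ is the image of $(x_k)_k$ under a continuous equivariant map. Hence its orbit closure $Z$ is minimal, and so is $\F_n$. The set $Z$ consists of pairs $(u,v)$ with $u\subseteq v$. It is not contained in the diagonal, so by minimality it avoids the diagonal. By compactness, it projects onto $\F_m$. Therefore
\begin{equation}\label{eq:proper}
\text{every member of $\F_m$ properly contains a member of $\F_n$.}
\end{equation}
This also holds for $m=\omega$. Indeed, a member of $\F_\omega$ is a limit of sets each containing a member of $\F_{n+1}$, and so by compactness it contains a member of $\F_{n+1}$ itself.

By compactness and Zorn's lemma, $\F_n$ has a member which is minimal under inclusion. By~\eqref{eq:proper}, this member is not in $\F_m$ for any $n<m\leq\omega$. Since $\F_n$ is a minimal invariant set, it is disjoint from $\F_m$.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
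If $G$ has no witness, then there is a cluster.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:degree} and (R3), we may assume that there is a Ramsey subgroup $H$ with the expansion property. Some pair of sorts $(S,T)$ has no finite $H$-basis. By (R2), there are then $H$-canonical functions $h_n\colon S\to T$ of pairwise distinct types. By Lemma~\ref{lem:compact} we may assume that they converge to a function $h$, which is again $H$-canonical. Omitting at most one term, we have $h_n\not\equiv h$ for all $n$.

By (R2), the function $(h_n,h)\colon S\to T^2$ $H$-interpolates an $H$-canonical function $f_n=(u_n,v_n)$. Since $h_n$ and $h$ are $H$-canonical, $u_n\equiv h_n$ and $v_n\equiv h$. Using Lemma~\ref{lem:compact} again, we may assume that the $f_n$ converge to an $H$-canonical function $f=(u,v)$. Then $u\equiv h\equiv v$. Put $\F_n=\gen{f_n}$ and $\F_\omega=\gen f$.

\emph{The $\F_n$ converge to $\F_\omega$.} Let $s$ be a finite tuple over $S$, and let $s_1,\dots,s_q$ represent the $H$-orbits contained in $Gs$. By canonicity, the values at $s$ of the members of $\F_n$ form the set $\bigcup_jGf_n(s_j)$. For large $n$ this equals $\bigcup_jGf(s_j)$, the corresponding set for $\F_\omega$.

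\emph{Each $\F_n$ with $n<\omega$ is minimal.} Let $g\in\F_n$, and let $s$ be a finite tuple over $S$. Let $a$ enumerate a support of $s$, and take $Q$ for $a$ from the expansion property. There are only finitely many tuples $\delta s$ such that $\delta\in G$ and the entries of $\delta a$ lie in $Q$. Choose $\alpha,\beta\in G$ such that $g$ agrees with $\alpha f_n\beta$ on all of them. There is $\eta\in H$ such that the entries of $\eta a$ lie in $\beta Q$. For $\delta=\beta^{-1}\eta$ we get $g(\delta s)=\alpha f_n(\eta s)\in Gf_n(s)$. As $s$ was arbitrary, $f_n\in\gen g$.

The set of all $(u',v')\colon S\to T^2$ with $u'\equiv v'$ is invariant. It contains $\F_\omega$, but not $f_n$. By minimality, $\F_n\cap\F_\omega=\emptyset$. By convergence, no set then occurs infinitely often among the $\F_n$. So we may pass to a subsequence of distinct minimal sets, and these are pairwise disjoint.
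\end{proof}

\subsection{Negative results: from clusters to monoids}
The following construction is modeled on the nilpotent monoid in~\cite[Section~4.1]{BPP}. The labels added here allow us to refute reconstruction as well as automatic homeomorphicity.

Fix a cluster $(\F_n)_{n\leq\omega}$ in $T^S$. Let $P$ be a non-empty countable set, and let
\[
\Lambda\subseteq(\omega+1)\times\{0,1\}^P
\]
be a closed set whose fibers over $\omega+1$ are finite and non-empty. Here $\omega+1$ has the order topology. Let $B$ be the disjoint union of $S$, $T$, $P$, and $\{0,1,c\}$. We define $\M(\Lambda)=\E\cup\N\cup\{o\}\subseteq B^B$ as follows.
\begin{itemize}
\item $\E$ consists of the maps whose restrictions to $S$ and to $T$ lie in the closures of the respective actions of $G$, and which fix all other points.
\item $\N$ is the union of the sets $\N_{n,\lambda}=\{m(f,\lambda)\mid f\in\F_n\}$ for $(n,\lambda)\in\Lambda$. Here $m(f,\lambda)$ equals $f$ on $S$, equals $\lambda$ on $P$, and has value $c$ elsewhere.
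\item $o$ is the constant function with value $c$.
\end{itemize}

\begin{lemma}\label{lem:monoid}
$\M(\Lambda)$ is a closed monoid. Every bijection $\Lambda\to\Lambda'$ preserving first coordinates induces an isomorphism $\M(\Lambda)\to\M(\Lambda')$. If $\M(\Lambda)$ and $\M(\Lambda')$ are topologically isomorphic, then $\Lambda$ and $\Lambda'$ have the same number of non-isolated points.
\end{lemma}
\begin{proof}
If $e\in\E$ acts as $\alpha$ on $T$, and $e'\in\E$ acts as $\beta$ on $S$, then $e\,m(f,\lambda)\,e'=m(\alpha f\beta,\lambda)$. The product of two elements of $\N$ is $o$, and $o$ is a zero element. So $\M(\Lambda)$ is a monoid, and relabeling along a bijection as in the statement is an isomorphism.

Suppose that $m(f_j,\lambda_j)\in\N_{n_j,\lambda_j}$ converge to $m(f,\lambda)$. Every accumulation point $n$ of $(n_j)$ in $\omega+1$ satisfies $f\in\F_n$. By disjointness, the $n_j$ converge to a single $n$, and $(n,\lambda)\in\Lambda$ since $\Lambda$ is closed. Hence $\N$ is closed, and the map $\N\to\Lambda$ with fibers $\N_{n,\lambda}$ is continuous. As $\E$ is closed too, so is $\M(\Lambda)$.

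The sets $\N$ and $\E$ are determined by the abstract monoid: $\N$ consists of the non-zero elements with square zero, and $\E$ of the other non-zero elements. Call \emph{components} the classes of the equivalence relation on $\N$ generated by the pairs $(m,eme')$ with $e,e'\in\E$. We claim that the components are the sets $\N_{n,\lambda}$.

Each $\N_{n,\lambda}$ is stable under multiplication by $\E$ on either side. Conversely, let $u,u'\in\F_n$. Apply Lemma~\ref{lem:amalg}(d) with $K=G$, to the constant sequence $f_n$ if $n<\omega$, and to the sequence $(f_j)_{j<\omega}$ of generators of the cluster if $n=\omega$. This gives $F\in\F_n$ with $F\beta=\alpha u$ and $F\beta'=\alpha'u'$. So $m(u,\lambda)$ and $m(u',\lambda)$ both lie in the component of $m(F,\lambda)$, proving the claim.

If $(n,\lambda)$ is isolated in $\Lambda$, then $\N_{n,\lambda}$ is open in $\N$. Otherwise, since the fibers of $\Lambda$ are finite, $n=\omega$ and $(n,\lambda)$ is a limit of points $(n_j,\lambda_j)\in\Lambda$ with $n_j<\omega$. Each $f\in\F_\omega$ is a limit of functions in the sets $\F_{n_j}$, so $\N_{n,\lambda}$ is not open. Thus the number of non-isolated points of $\Lambda$ is the number of components which are not open in $\N$.
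\end{proof}

We use four sets of labels. For a one-element set $P$, so that labels are $0$ or $1$, let
\begin{align*}
\Lambda_1&=\{(n,0)\mid n<\omega\}\cup\{(\omega,0),(\omega,1)\},\\
\Lambda_2&=\{(n,n\bmod 2)\mid n<\omega\}\cup\{(\omega,0),(\omega,1)\},\\
\Lambda_3&=(\omega+1)\times\{0,1\}.
\end{align*}
For $P=\omega$, writing labels as subsets of $P$, let
\[
\Lambda_4=\{(n,\emptyset),(n,\{n\})\mid n<\omega\}\cup\{(\omega,\emptyset),(\omega,P)\}.
\]

\begin{proposition}\label{prop:neg}
The monoids $\M(\Lambda_1)$ and $\M(\Lambda_2)$ are isomorphic but not topologically isomorphic, and so are $\M(\Lambda_3)$ and $\M(\Lambda_4)$. The monoid $\M(\Lambda_3)$ has a discontinuous automorphism. The same statements hold for the clones generated by these monoids. For $i\leq3$, the monoid $\M(\Lambda_i)$ and its clone are $\End(\Gamma_i)$ and $\Pol(\Gamma_i)$ for a structure $\Gamma_i$ interpretable in $\Delta$.
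\end{proposition}
\begin{proof}
The fibers of $\Lambda_1$ and $\Lambda_2$ have the same sizes, and so do those of $\Lambda_3$ and $\Lambda_4$. The four sets have $1,2,2,1$ non-isolated points, respectively. So the first statement follows from Lemma~\ref{lem:monoid}.

Exchanging the two points of $\Lambda_3$ over $\omega$ gives an automorphism of $\M(\Lambda_3)$. Let $u_n\in\F_n$ converge to $u\in\F_\omega$. The automorphism fixes each $m(u_n,0)$ and moves their limit $m(u,0)$, so it is discontinuous.

The clone generated by $\M(\Lambda)$ is obtained by adding dummy variables, and is closed. Our isomorphisms send the unique constant function to the unique constant function, so they extend to the clones (cf.~\cite[Section~3.3]{BPP}). Conversely, a topological isomorphism of clones restricts to one of their unary parts. Finally, if $P$ is finite, then $B$ is a sort and $\M(\Lambda)$ contains $G$.
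\end{proof}

\begin{example}\label{ex:vector}
Let $\Delta$ be the countably infinite vector space $V$ over $\mathbb F_2$. It has an $\omega$-categorical Ramsey expansion~\cite{KPT} and the small index property~\cite{Ev}. Let $I$ be the augmentation ideal of the group algebra $R=\mathbb F_2[V]$. For $d\geq2$, let $f_d\colon V\to R/I^d$ be the natural map, and identify the vector space $R/I^d$ with $V$. Automorphisms of $V$ induce linear automorphisms of $R/I^d$, so $f_d$ is $G$-canonical.

For a basis $(b_i)$ of $V$, put $x_i=1+[b_i]$. Then $R=\mathbb F_2[x_1,x_2,\dots]/(x_1^2,x_2^2,\dots)$, and $I$ is generated by the $x_i$. The sum of the group elements in the span of $b_1,\dots,b_j$ is $x_1\cdots x_j$. Hence $f_d$ sums to zero on each subspace of dimension $d$, while its values on each subspace of smaller dimension are linearly independent. So the sets $\gen{f_d}$ form a cluster, whose limit consists of the injections with linearly independent range.

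Proposition~\ref{prop:neg} now gives explicit oligomorphic clones without reconstruction, and no more than dependent choice is used to verify this (cf.~\cite[Question~13]{Pin}). In contrast, it is consistent with ZF+DC that all closed oligomorphic groups have reconstruction~\cite{Las91}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Take $\Delta$ and an orbit $S$ from (R4), and a cluster $(\F_n)_{n\leq\omega}$ in $\{0,1\}^S$ from Lemma~\ref{lem:degree}. Let $r\geq2$ bound the arities of the relations of $\Delta$. Let $\mathbf S$ be the structure on $S$ whose relations are the $G$-orbits on $S^r$, and let $L$ be its finite language. The $G$-orbit of a tuple over $S$ is determined by the orbits of the $r$-tuples formed from its entries. So $\mathbf S$ is homogeneous, and $G$ induces a dense subgroup of $\Aut(\mathbf S)$.

The structures $\Gamma_1,\Gamma_2$ of Proposition~\ref{prop:neg} are thus first-order reducts of $\mathbf S$ with finitely many named points adjoined. This proves (a).

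For (b), we move the description of the closed set $\F=\bigcup_{n\leq\omega}\F_n$ into the age of a new structure. Add to $L$ a unary symbol $U$ and a binary symbol $E$. Consider the finite structures in which
\begin{itemize}
\item $E$ is a simple graph, and distinct entries of a tuple in an $L$-relation are adjacent;
\item each clique, as an $(L\cup\{U\})$-structure, embeds into $(\mathbf S,x)$ for some $x\in\F$.
\end{itemize}
This class is hereditary and closed under free amalgamation, because a clique in a free amalgam lies within one side. Let $\mathbf W$ be its Fra\"iss\'e limit, with domain $W$.

Call $f\colon S\to W$ \emph{admissible} if it is an $L$-embedding onto a clique, and put $x_f=f^{-1}[U]$. By homogeneity of $\mathbf S$, on each finite set $x_f$ agrees with a member of $\F$, and hence $x_f\in\F$. By universality of $\mathbf W$, every member of $\F$ arises in this way. By homogeneity of $\mathbf W$, admissible maps $f,f'$ agree on a finite set up to an automorphism of $\mathbf W$ if and only if $x_f$ and $x_{f'}$ agree on that set. It follows that the sets
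\[
\F_n'=\{f\text{ admissible}\mid x_f\in\F_n\}\qquad(n\leq\omega)
\]
form a cluster in $W^S$ for the group $G'=\Aut(\mathbf S)\times\Aut(\mathbf W)$. Let $\M=\M(\Lambda_3)$ be built from this cluster, with $P=\{p\}$ and domain $B$.

We claim that a map $m\colon B\to B$ lies in $\M$ provided that it agrees with a member of $\M$ on each set of at most $r+1$ points. Consider the sets consisting of $p$ and at most $r$ further points.
\begin{itemize}
\item If $m(p)=p$, then $m$ restricts to self-embeddings of $\mathbf S$ and $\mathbf W$ and fixes all other points. So $m\in\E$.
\item If $m(p)\in\{0,1\}$, then $m$ is admissible on $S$ and has value $c$ outside $S\cup P$. Since $\Lambda_3$ allows both labels at every level, $m\in\N$.
\item If $m(p)=c$, then $m=o$.
\end{itemize}
There are no other possibilities for $m(p)$, so the claim holds.

Let $\Gamma$ be the structure on $B$ with the relations $\M b$ for $b\in B^{r+1}$, together with the relation $x=y\vee u=v$. These are finitely many relations, since $\M b$ depends only on the $G'$-orbit of $b$. By the claim, $\End(\Gamma)=\M$. An operation preserves the last relation if and only if it is essentially unary~\cite[Chapter~6]{Bod}. So $\Pol(\Gamma)$ is the clone generated by $\M$. By Proposition~\ref{prop:neg}, it only remains to check that $\Gamma$ is homogeneous.

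Let $\varphi$ be an isomorphism between finite substructures of $\Gamma$. Let $b$ be an $(r+1)$-tuple over its domain, and let $b'=\varphi(b)$. Then $b'=mb$ and $b=m'b'$ for some $m,m'\in\M$. If $m\in\E$, then $b$ and $b'$ lie in the same $G'$-orbit. Otherwise $(m'm)^2=o$, so $b=(c,\dots,c)=b'$. Thus $\varphi$ preserves the $G'$-orbits of $(r+1)$-tuples. By homogeneity of $\mathbf S$ and $\mathbf W$, it extends to an element of $G'$, and $G'$ acts on $\Gamma$ by automorphisms.
\end{proof}

\subsection{Positive results: finite supports}
The next proposition is our substitute for the small index property. It is close in spirit to~\cite{Las89}. As in~\cite{HHLS}, the proof plays a Cantor set of maps against a countable set.

\begin{proposition}\label{prop:support}
Let $H$ be a Ramsey subgroup of $G$, and let the monoid $\ol G$ act by injections on a countable set $Y$. Then every $y\in Y$ is fixed by $\ol{H_A}$ for some finite $A\subseteq D$.
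\end{proposition}
\begin{proof}
Let $A_0\subseteq A_1\subseteq\cdots$ be finite sets with union $D$, and put $K_n=H_{A_n}$. Let $K_n$ act on $D\times\{0,1\}$, naturally on the first copy of $D$ and trivially on the second. By (R1), we may apply (R2) to the projection $D\times\{0,1\}\to D$, with $K_n$ as the group on both sides. Restricting the resulting function to the two copies, we obtain $u_n,v_n\in\ol{K_n}$ such that
\[
(u_n\beta)\sqcup v_n\;\equiv\;u_n\sqcup v_n\qquad\text{for all }\beta\in K_n.
\]
Types are determined on finite sets, so this holds for all $\beta\in\ol{K_n}$. For each such $\beta$, Lemma~\ref{lem:amalg}(a) gives $\alpha,\alpha'\in\ol G$ with $\alpha u_n\beta=\alpha'u_n$ and $\alpha v_n=\alpha'v_n$. Since $\alpha$ and $\alpha'$ act injectively on $Y$, we conclude that
\begin{equation}\label{eq:indep}
u_n\beta z=v_nz'\iff u_nz=v_nz'\qquad\text{for all }z,z'\in Y\text{ and }\beta\in\ol{K_n}.
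\end{equation}

For $\sigma\in\{0,1\}^\omega$, let $w_n^\sigma$ be $u_n$ if $\sigma(n)=0$, and $v_n$ otherwise. Since $w_n^\sigma$ fixes $A_n$ pointwise, the limit
\[
e_m^\sigma=\lim_{n\to\infty}w_m^\sigma w_{m+1}^\sigma\cdots w_n^\sigma
\]
exists in $D^D$ for each $m$. It lies in $\ol{K_m}$ and satisfies $e_m^\sigma=w_m^\sigma e_{m+1}^\sigma$.

As $Y$ is countable, there are $\sigma\neq\tau$ with $e_0^\sigma y=e_0^\tau y$. Let $n$ be the first place where they differ, say $\sigma(n)=0$ and $\tau(n)=1$. Canceling the first $n$ factors, which act injectively, we get
\[
u_ne_{n+1}^\sigma y=v_nz',\qquad\text{where }z'=e_{n+1}^\tau y.
\]
Since $e_{n+1}^\sigma\in\ol{K_n}$, \eqref{eq:indep} gives $u_ny=v_nz'$. A second application gives $u_n\beta y=v_nz'=u_ny$ for every $\beta\in\ol{K_n}$. Hence $\beta y=y$.
\end{proof}

\section{Topological Clones}

In this section, $\C$ is a closed clone on a sort $B$ which contains $G$, and $Y$ is a countable set. All statements and proofs apply equally to closed monoids, with the arity $k$ equal to $1$ throughout.

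\subsection{Canonization and continuity}

\begin{lemma}\label{lem:finhom}
If $\Delta$ is finitely homogeneous, then every Ramsey subgroup $H$ is a witness.
\end{lemma}
\begin{proof}
Let $S,T$ be sorts, and let $\pi\colon T'\to T$ be an equivariant surjection from an invariant set $T'\subseteq D^m$. Every function $S\to T$ factors through $\pi$. So composition with $\pi$ turns an $H$-basis for $(S,T')$ into one for $(S,T)$.

Let $r\geq2$ bound the arities of the relations of $\Delta$. The $G$-orbit of a tuple over $T'$ is determined by the orbits of the $r$-tuples formed from its entries. Hence the type of an $H$-canonical function $S\to T'$ is determined by the map it induces from the $H$-orbits on $S^r$ to the $G$-orbits on $(T')^r$. There are finitely many such maps. By (R2), one $H$-canonical function of each type gives a finite $H$-basis for $(S,T')$.
\end{proof}

\begin{lemma}\label{lem:stab}
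If $H$ is a witness and $A\subseteq D$ is finite, then every pair of sorts $(S,T)$ has a finite $H_A$-basis.
\end{lemma}
\begin{proof}
Let $a\in D^m$ enumerate $A$. For each $b\in D^m$ choose $\eta_b\in H$, such that $\eta_ba=b$ whenever $b\in Ha$. Given $f\colon S\to T$, define $f^*\colon D^m\times S\to T$ by $f^*(b,s)=f(\eta_b^{-1}s)$. Some member $h$ of a fixed finite $H$-basis for $(D^m\times S,T)$ is a limit of functions $\alpha_nf^*\beta_n$ with $\alpha_n\in G$ and $\beta_n\in H$. Then
\[
h(a,\cdot)=\lim\alpha_nf\,\eta_{\beta_na}^{-1}\beta_n,
\]
and $\eta_{\beta_na}^{-1}\beta_n\in H_A$. So the functions $h(a,\cdot)$ form an $H_A$-basis for $(S,T)$.
\end{proof}

The following lemma adapts the argument of Karl and Pinsker~\cite{KP}.

\begin{lemma}\label{lem:local}
Let $K\leq G$ be oligomorphic, and suppose that $(S,T)$ has a finite $K$-basis. Let $\F\subseteq T^S$ be invariant, and let $\chi\colon\F\to\{0,1\}$ satisfy $\chi(\alpha f\beta)=\chi(f)$ for all $f\in\F$, $\alpha\in\ol G$, and $\beta\in\ol K$. Then $\chi$ is continuous.
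\end{lemma}
\begin{proof}
In the situation of Lemma~\ref{lem:amalg}(d), with all $f_n\in\F$, we have $F\in\F$ and
\begin{equation}\label{eq:cognate}
\chi(u)=\chi(F)=\chi(u').
\end{equation}
Applying this to a constant sequence, we see that $\chi(f)=\chi(h)$ whenever $f\in\F$ $K$-interpolates $h$.

Suppose that $f_n\to f$ in $\F$ and that $\chi(f_n)\neq\chi(f)$ for all $n$. Passing to a subsequence, we may assume that all $f_n$ $K$-interpolate the same member $h$ of the basis. Then $\chi(f_n)=\chi(h)$, and we can choose $\alpha_n'\in G$ and $\beta_n'\in K$ such that $\alpha_n'f_n\beta_n'\to h$. Now~\eqref{eq:cognate}, with $u=f$ and $u'=h$, gives $\chi(f)=\chi(h)$. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:cont}
Suppose that $G$ has a witness. For a homomorphism $\xi\colon\C\to\Op_Y$, the following are equivalent.
\begin{enumerate}
\item $\xi(\alpha)$ is injective for every $\alpha\in\ol G$.
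\item $\xi$ is uniformly continuous: for all $k\geq 1$ and $y\in Y^k$ there is a finite $X\subseteq B^k$ such that $\xi(f)(y)=\xi(f')(y)$ whenever $f,f'\in\C^{(k)}$ agree on $X$.
\item $\xi$ is continuous.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (2) implies (3). If (3) holds, then each $\xi(\alpha)$ is a limit of permutations, which gives (1).

Assume (1), let $H$ be a witness, and fix $y\in Y^k$. By Proposition~\ref{prop:support}, there is a finite $A\subseteq D$ such that, for $K=H_A$, all $\xi(\beta)$ with $\beta\in\ol K$ fix each entry of $y$. View $\F=\C^{(k)}\times\C^{(k)}$ as an invariant set of functions from the sort $B^k$ to the sort $B^2$. Define $\chi\colon\F\to\{0,1\}$ by
\[
\chi(f,f')=1\iff\xi(f)(y)=\xi(f')(y).
\]
For $\alpha\in\ol G$ and $\beta\in\ol K$ we have
\[
\xi\bigl(\alpha f(\beta,\dots,\beta)\bigr)(y)=\xi(\alpha)\bigl(\xi(f)(y)\bigr).
\]
Since $\xi(\alpha)$ is injective, $\chi$ has the invariance required in Lemma~\ref{lem:local}. By that lemma and Lemma~\ref{lem:stab}, $\chi$ is continuous.

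Suppose that no finite $X$ works for $y$. Then there are $f_n,f_n'\in\C^{(k)}$ with $\chi(f_n,f_n')=0$ which agree on the first $n$ points of an enumeration of $B^k$. By Lemma~\ref{lem:compact}, there are $\gamma_n\in G$ such that $\gamma_nf_n$ and $\gamma_nf_n'$ converge along a subsequence, necessarily to the same $F\in\C$. But $\chi(\gamma_nf_n,\gamma_nf_n')=0$ and $\chi(F,F)=1$, contradicting continuity.
\end{proof}

\subsection{Oligomorphicity and openness}
The next statement needs no Ramsey hypothesis. It shows that automatic continuity implies automatic homeomorphicity for all closed oligomorphic clones and monoids. For monoids, this implication is marked as open in~\cite[Figure~1]{MP}.

\begin{proposition}\label{prop:open}
Every continuous injective homomorphism $\xi\colon\C\to\Op_Y$ has closed image and is a homeomorphism onto it.
\end{proposition}
\begin{proof}
We claim that for each $b\in B^k$ there is a finite $Z\subseteq Y^k$ such that $f(b)=f'(b)$ whenever $\xi(f)$ and $\xi(f')$ agree on $Z$. Otherwise, there are $f_n,f_n'\in\C^{(k)}$ with $f_n(b)\neq f_n'(b)$ such that $\xi(f_n)$ and $\xi(f_n')$ agree on the first $n$ points of an enumeration of $Y^k$. By Lemma~\ref{lem:compact}, there are $\gamma_n\in G$ such that $\gamma_nf_n\to F$ and $\gamma_nf_n'\to F'$ along a subsequence. Then $F,F'\in\C$ and $F(b)\neq F'(b)$. On the other hand, continuity gives
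\[
\xi(F)=\lim\xi(\gamma_n)\xi(f_n)=\lim\xi(\gamma_n)\xi(f_n')=\xi(F'),
\]
contradicting injectivity.

By the claim, whenever $(\xi(f_n))$ converges in $\Op_Y$, the sequence $(f_n)$ converges to some $f\in\C$. By continuity, $\xi(f)=\lim\xi(f_n)$. Both assertions follow.
\end{proof}

\subsection{Closedness and injectivity}
A faithful action of $\C$ need not send embeddings to injections. We first repair this by passing to a quotient, and then show that no repair is needed when the image is closed.

\begin{lemma}\label{lem:quotient}
Let $\xi\colon\C\to\Op_Y$ be an injective homomorphism. For $y,y'\in Y$, write $y\approx y'$ if $\xi(\alpha)(y)=\xi(\alpha)(y')$ for some $\alpha\in\ol G$. Then $\approx$ is an equivalence relation preserved by $\xi[\C]$. The induced homomorphism $\hat\xi\colon\C\to\Op_{Y/\approx}$ is injective, and it sends the elements of $\ol G$ to injections.
\end{lemma}
\begin{proof}
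By Lemma~\ref{lem:amalg}(b), for any countably many pairs in $\approx$ there is a single $\alpha\in\ol G$ such that $\xi(\alpha)$ identifies the two entries of each pair. In particular, $\approx$ is transitive.

Let $f\in\C^{(k)}$, and let $y,y'\in Y^k$ be componentwise equivalent. Choose $\beta\in\ol G$ with $\xi(\beta)(y_i)=\xi(\beta)(y_i')$ for all $i$. By Lemma~\ref{lem:amalg}(c), $\alpha f=f'(\beta,\dots,\beta)$ for some $\alpha\in\ol G$ and $f'\in\C$. Hence $\xi(\alpha f)(y)=\xi(\alpha f)(y')$, and so $\xi(f)(y)\approx\xi(f)(y')$. Thus $\hat\xi$ is well defined.

If $\alpha\in\ol G$ and $\xi(\alpha)(y)\approx\xi(\alpha)(y')$, then $y\approx y'$ by definition. So $\hat\xi(\alpha)$ is injective.

Finally, suppose that $\hat\xi(f)=\hat\xi(f')$. There is a single $\alpha\in\ol G$ such that $\xi(\alpha)$ identifies $\xi(f)(y)$ with $\xi(f')(y)$ for all $y\in Y^k$. Then $\xi(\alpha f)=\xi(\alpha f')$, so $\alpha f=\alpha f'$. Since $\alpha$ is injective on $B$, we get $f=f'$.
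\end{proof}

\begin{theorem}\label{thm:ah}
If $G$ has a witness, then $\C$ has automatic homeomorphicity.
\end{theorem}
\begin{proof}
Let $\xi$ be an isomorphism from $\C$ onto a closed clone $\C'\subseteq\Op_Y$. The homomorphism $\hat\xi$ of Lemma~\ref{lem:quotient} is continuous by Theorem~\ref{thm:cont}. By Proposition~\ref{prop:open}, it is a homeomorphism onto its image. The map $q$ sending an operation of $\C'$ to its action on $Y/{\approx}$ is continuous. Hence $\xi^{-1}=\hat\xi^{-1}\circ q$ is continuous.

The invertible elements of $\C$ and of $\C'$ form closed subgroups of the symmetric groups on $B$ and on $Y$. So $\xi^{-1}$ restricts to a continuous isomorphism between Polish groups, which is a homeomorphism by the open mapping theorem for such groups. In particular, the action of $G$ on $Y$ through $\xi$ is continuous: each $y\in Y$ is fixed by $\xi[G_A]$ for some finite $A\subseteq D$.

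Let $\alpha\in\ol G$, and let $g_n\to\alpha$ with $g_n\in G$. For $y$ and $A$ as above, $g_n^{-1}g_m\in G_A$ for all large $m$ and $n$. So the sequence $\xi(g_n)(y)$ is eventually constant. Thus the permutations $\xi(g_n)$ converge to an injection $e$, and $e\in\C'$ because $\C'$ is closed. By continuity of $\xi^{-1}$, we have $\xi^{-1}(e)=\lim g_n=\alpha$. Hence $\xi(\alpha)=e$ is injective.

A second application of Theorem~\ref{thm:cont} shows that $\xi$ is continuous.
\end{proof}

\subsection{The dividing line}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:char}]
Theorem~\ref{thm:main} follows from Lemma~\ref{lem:finhom} and Theorem~\ref{thm:ah}.

For Theorem~\ref{thm:char}, suppose first that $G$ has a witness. Then (1) holds. By Theorem~\ref{thm:ah}, so does (2), and hence (3) and (4), for both $\Pol$ and $\End$.

Suppose now that $G$ has no witness. By Proposition~\ref{prop:dichotomy} there is a cluster, so (1) fails. By Proposition~\ref{prop:neg}, the structure $\Gamma_3$ refutes (2), (3), and (4), for both $\Pol$ and $\End$.

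All the conditions are therefore equivalent to the existence of a witness. A witness is a Ramsey subgroup, and for finitely homogeneous $\Delta$ the converse is Lemma~\ref{lem:finhom}.
\end{proof}

\section{Open Problems}

Our proof of Theorem~\ref{thm:neg}(b) gives no finite list of forbidden substructures for $\Gamma$. So the following case, which is the one relevant to constraint satisfaction, remains open in the absence of a Ramsey expansion.

\begin{question}
Let $\Gamma$ be a first-order reduct, with finite signature, of a finitely bounded homogeneous structure. Does $\Pol(\Gamma)$ have automatic homeomorphicity?
\end{question}

All our examples of the finite canonization property come from Lemma~\ref{lem:finhom}.

\begin{question}
Is every $\omega$-categorical structure with the finite canonization property interpretable in a finitely homogeneous structure?
\end{question}

Proposition~\ref{prop:support} relies on non-surjective embeddings, and so our method does not settle the corresponding problem for groups.

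\begin{question}
Does the automorphism group of every finitely homogeneous Ramsey structure have automatic homeomorphicity?
\end{question}

\end{document}
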